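\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ques}[Thm]{Question}
\newtheorem{Ass}[Thm]{Assumption}
\newtheorem{Not}[Thm]{Notation}

\def\cit{{\mathbb C}}
\def\qit{{\mathbb Q}}
\def\zit{{\mathbb Z}}
\def\pit{{\mathbb P}}
\def\fit{{\mathbb F}}
\def\A{{\mathcal A}}
\def\Y{{\mathcal Y}}
\def\F{{\mathcal F}}
\def\M{{\mathfrak M}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{On the integral Hodge defect of simply-connected threefolds of Kodaira dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that on a simply-connected threefold of Kodaira dimension zero, the group of integral Hodge classes modulo algebraic classes has order dividing $2^{15}\cdot 3^{7}\cdot 5^{3}$, and that each of $(\zit/2)^{15}$, $(\zit/3)^{7}$ and $(\zit/5)^{3}$ occurs for a threefold defined over $\qit$. We also show that all but countably many Kummer threefolds violate the integral Hodge conjecture. Non-algebraic classes are detected by a $p$-adic condition on the multiplicities of curves at the fixed points of an automorphism of order $p$.
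\end{abstract}

\noindent For a smooth complex projective threefold $X$, let $Z^{4}(X)$ be the group of integral Hodge classes in $H^{4}(X,\zit)$ modulo the classes of curves. This finite group, the {\em defect} of $X$, is a birational invariant. It vanishes exactly when $X$ satisfies the integral Hodge conjecture.

Koll\'ar \cite{Ko1} found the first threefolds with non-zero defect. The defect vanishes for uniruled and Calabi--Yau threefolds by Voisin \cite{V}, for Abelian threefolds by Grabowski \cite{Gr}, and for all threefolds of Kodaira dimension zero with $p_{g}=1$ by Totaro \cite{T}. Benoist and Ottem \cite{BO} showed that the condition on $p_{g}$ is needed, and Alexandrou \cite{Al} has recently given further examples with torsion canonical bundle. These have infinite fundamental group. The first simply-connected examples of Kodaira dimension zero are due to Diaz \cite{D}. Combining results of Bloch--Esnault \cite{BE} and Colliot-Th\'el\`ene--Voisin \cite{CTV}, he proved that $Z^{4}(X)\neq 0$ when $X$ is the Kummer variety of an Abelian threefold over a number field with good ordinary reduction at a prime above $2$. The defect of a Kummer threefold is killed by $2$.

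Our main result determines at which primes the conjecture can fail in Diaz's setting, and by how much.

\begin{Thm}\label{main}
\begin{enumerate}[label=(\alph*)]
\item Each of the groups $(\zit/2)^{15}$, $(\zit/3)^{7}$ and $(\zit/5)^{3}$ is the defect of a smooth projective simply-connected threefold of Kodaira dimension zero defined over $\qit$.
\item For every smooth complex projective simply-connected threefold $X$ of Kodaira dimension zero, the order of $Z^{4}(X)$ divides $2^{15}\cdot 3^{7}\cdot 5^{3}$.
\end{enumerate}
\end{Thm}

\noindent The first example in (a) is a Kummer threefold. The other two are resolved quotients of an intersection of two cubics and of a quintic, and have $h^{i,0}=0$ for all $i>0$. Terminal quotients of this kind have been studied before; see \cite{Fav}. The absence of primes $p\geq 7$ in (b) already follows from Totaro's theorem and Kawamata's bound on the canonical index \cite{Ka}. What is new is that $3$ and $5$ occur, together with the three optimal exponents.

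Our second result replaces Diaz's ordinarity hypothesis by a much weaker one. Recall that an Abelian variety in characteristic $p$ is {\em superspecial} if it is geometrically a product of supersingular elliptic curves.

\begin{Thm}\label{main2}
Let $A$ be a complex Abelian threefold. Its Kummer variety violates the integral Hodge conjecture, except possibly when $A$ is defined over $\overline{\qit}$ and has good superspecial reduction at every place of $\overline{\qit}$ above $2$. In particular, there are only countably many exceptions. The cube of the Fermat cubic curve is one of them.
\end{Thm}

\noindent The proofs do not use unramified cohomology. If $G=\zit/p$ acts on $Y$ with isolated fixed points, a curve on $Y/G$ has a multiplicity in $\zit/p$ at each singular point. We constrain these multiplicities by reducing to characteristic $p$, where the action is wild. Several ideas here come from earlier work. Working at the prime $p$ itself is the idea of \cite{BE}. Ottem and Suzuki \cite{OS} obtain congruences for intersection numbers with exceptional divisors by a tame specialization, and Benoist and Ottem \cite{BO} transport a cyclic cover along a correspondence. The description of covers with \'etale reduction is taken from the theory of lifting Artin--Schreier covers \cite{SOS, GM}.

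We do not obtain the list of all possible defects, nor the list of all exceptions in Theorem \ref{main2}. In particular, we leave the following open.

\begin{Ques}
Is the defect of a simply-connected threefold of Kodaira dimension zero always killed by a prime?
\end{Ques}

\noindent Section 1 collects facts on the homology of cyclic quotients. Section 2 proves the condition on multiplicities and works it out in our examples. Section 3 deduces Theorems \ref{main}(a) and \ref{main2}. Section 4, which depends on neither, proves Theorem \ref{main}(b).

\subsection*{Notation}
Varieties are complex and (co)homology has integer coefficients, unless we say otherwise. We write $A/B$ for the cokernel of a natural map $B\to A$. For a projective variety $V$, let $\Alg(V)\subset H_{2}(V)$ be the subgroup generated by curves, and let $\Hdg(V)$ be the subgroup of classes having a non-zero multiple in $\Alg(V)$. Put
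\[ M(V)=H_{2}(V)/\Alg(V),\qquad Z(V)=\Hdg(V)/\Alg(V)=M(V)_{tors}. \]
For a smooth threefold $X$ we have $Z(X)=Z^{4}(X)$, because the rational Hodge conjecture holds for $X$.

\section{Preliminaries}

\begin{Lem}\label{res}
Let $V$ be a projective threefold with terminal singularities or a projective surface with quotient singularities, and let $X\to V$ be a resolution. Then $\pi_{1}(X)\cong\pi_{1}(V)$ and $M(X)\cong M(V)$. If $V$ is a surface, $M(V)$ is torsion-free.
\end{Lem}
\begin{proof}
Both $\pi_{1}$ and $M$ are birational invariants of smooth projective varieties. So we may assume that the resolution is an isomorphism over the smooth locus, with simple normal crossing exceptional divisor $D$. By \cite[Theorem 7.8]{Ko2}, resolving these singularities does not change the fundamental group, globally or locally. Hence $H_{1}(D)=0$, and
\[ H_{2}(D)\to H_{2}(X)\to H_{2}(V)\to 0 \]
is exact. The group $H_{2}(D)$ is generated by curves; for threefolds this is \cite[Lemma 3.1]{T}. Every curve on $V$ lifts birationally to $X$, so $M(X)\cong M(V)$. The last assertion is the Lefschetz $(1,1)$-theorem.
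\end{proof}

\noindent By this lemma, Totaro's theorem can be stated as follows.

\begin{Thm}[Totaro, \cite{T} Theorem 4.1]\label{Tot}
If $Y$ is a terminal projective threefold with $K_{Y}\sim 0$, then $Z(Y)=0$.
\end{Thm}

\begin{Not}\label{quot}
Let $G=\langle\sigma\rangle$ be a finite cyclic group acting on a normal projective variety $Y$ of dimension $n\in\{2,3\}$ with isolated singularities. Assume that the set $F$ of points with non-trivial stabilizer is finite. Put $W=Y/G$. For $w\in F/G$, let $G_{w}$ be the stabilizer of a point above $w$. Put
\[ P=\bigoplus_{w\in F/G}G_{w},\qquad Q=H_{2}(W)/H_{2}(Y). \]
\end{Not}

\noindent Cyclic groups have $H_{2}=0$, and $H^{G}_{*}(Y,F)=H_{*}(W,F/G)$. The equivariant homology sequence of $(Y,F)$ therefore gives an exact sequence
\begin{equation}\label{seq}
0\to H_{2}^{G}(Y)\to H_{2}(W)\xrightarrow{\ m\ }P\to H_{1}^{G}(Y)\to H_{1}(W)\to 0 .
\end{equation}
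We call the components $m_{w}$ of $m$ the {\em multiplicities}. The map $m$ factors through $Q$. We will use three standard facts.
\begin{enumerate}[label=(\roman*)]
\item\label{mono} Let $C\subset W$ be an irreducible curve with normalization $D$. Then $Y\to W$ induces a $G$-torsor on a dense open subset of $D$, and $m_{w}(C)$ is the sum of its local monodromies at the points above $w$.
\item\label{transfer} Transfer maps preserve algebraic classes. Hence $M(W)_{\qit}=M(Y)_{\qit}^{G}$, and the $p$-primary part of $Z(W)$ embeds in $Z(Y/G_{p})$, where $G_{p}$ is the Sylow $p$-subgroup. If $Z(Y)=0$, then $|G|$ kills $Z(W)$.
\item\label{dual} Let $U$ be the smooth locus of $W\setminus (F/G)$. Then $H_{2}(W)=H^{2n-2}(U)$ by duality, and this equals $H^{2n-2}_{G}(Y)$ if $Y$ is smooth. If $Y$ is smooth along $F$, then $m_{w}$ is restriction to the link of $w$, which is a lens space. In that case, if $t\in H^{2}(U)$ is the Chern class of a faithful character of $G$, the class $t^{n-1}$ is algebraic and $m_{w}(t^{n-1})$ generates $G_{w}$ for every $w$.
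\end{enumerate}

\begin{Lem}\label{count}
Put $N=H_{1}(Y)$, and let $h(N)=|\hat H^{0}(G,N)|/|\hat H^{-1}(G,N)|$ be its Herbrand quotient.
\begin{enumerate}[label=(\alph*)]
\item If $H_{1}(G,N)=0$, then $m$ identifies $Q$ with the kernel of $P\to H_{1}^{G}(Y)$. If $N=0$, this is the kernel of the sum map $P\to G$.
\item If $H_{1}(W)=0$, then $|Q|$ divides $h(N)\,|P|/|G|$.
\end{enumerate}
\end{Lem}
\begin{proof}
Since $H_{2}(G)=0$, the spectral sequence $H_{a}(G,H_{b}(Y))\Rightarrow H^{G}_{a+b}(Y)$ shows that $H_{1}^{G}(Y)$ is an extension of $G$ by $N_{G}$. It also shows that $H_{2}^{G}(Y)/H_{2}(Y)$ is a quotient of $H_{1}(G,N)\cong\hat H^{0}(G,N)$. Now (a) follows from (\ref{seq}). In case (b), $N_{G}$ is finite and $|Q|$ divides $|\hat H^{0}(G,N)|\,|P|/(|G|\,|N_{G}|)$. Finally, $\hat H^{-1}(G,N)$ is a subgroup of $N_{G}$.
\end{proof}

\section{Main strategy}

\subsection{A condition on multiplicities}

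In this section $G$ has prime order $p$, so $P$ is the space of functions $F\to\fit_{p}$. Let $R$ be a complete discrete valuation ring with maximal ideal $\mathfrak m$, algebraically closed residue field $k$ of characteristic $p$, and fraction field $K$ embedded in $\cit$. Normalize the valuation by $v(p)=1$. We assume that $K$ contains a primitive $p$-th root of unity $\zeta$, and put $\pi=\zeta-1$.

Let $\Y$ be a flat quasi-projective $R$-scheme with a $G$-action such that $Y=\Y_{\cit}$ is a smooth projective threefold. We assume that the fixed locus $\F\subset\Y$ is finite over $R$ and, enlarging $K$, that the points of $F$ are $K$-rational. We also impose the following condition, which is automatic if $\Y$ is projective.

\begin{Ass}\label{ass}
Let $O'$ be a discrete valuation ring dominating $R$, with a faithful $R$-linear action of $G$ that is trivial on the residue field. Then every equivariant $R$-morphism $\Spec \mathrm{Frac}(O')\to\Y$ extends to $\Spec O'$.
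\end{Ass}

\noindent Such an extension sends the closed point into $\F$. All of these hypotheses are preserved by finite extensions of $K$.

\begin{Prop}\label{key}
Let $f$ be an invariant regular function on a $G$-stable open neighborhood of $\F$. Let $\alpha\in\Alg(W)$, and let $m_{w}$ be integers representing its multiplicities. Then
\[ \prod_{w\in F}\bigl(1-f(w)T\bigr)^{m_{w}/p}\in R[[T]]. \]
\end{Prop}
\begin{proof}
We must show that $h=\prod(1-f(w)T)^{m_{w}}$ is a $p$-th power in $R[[T]]$. This is a linear condition on $m(\alpha)\in P$. Since $\Alg(W)$ is generated by curves defined over $\overline K$, we may enlarge $K$ and assume that $\alpha$ is the class of a geometrically integral curve over $K$, with $m(\alpha)\neq 0$.

Let $D$ be the normalization of this curve and $L=K(D)$. The cover $Y\to W$ induces a cyclic extension $L'/L$ of degree $p$. Write $L'=L(\theta)$ with $\sigma\theta=\zeta\theta$, and put $\phi=\theta^{p}\in L^{*}$. By \ref{mono}, after scaling $m(\alpha)$ by a unit, $m_{w}$ is congruent modulo $p$ to the sum of the orders of $\phi$ at the points above $w$. All other orders of $\phi$ are divisible by $p$. In particular $\sum m_{w}\equiv 0$, which settles the case where $f$ is constant on $D$.

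Otherwise $T=1/f$ makes $L$ a finite extension of $K(T)$. The functions $h$ and $N_{L/K(T)}(\phi)$ have the same divisor modulo $p$. So they agree up to a constant and a $p$-th power.

Let $O_{0}$ be the localization of $R[T]$ at $\mathfrak m R[T]$, and let $O$ and $O'$ be its integral closures in $L$ and $L'$. We claim that $O'$ is \'etale over $O$. If not, some maximal ideal of $O'$ has inertia group $G$. By Assumption \ref{ass}, the spectrum of its local ring maps to $\Y$, with the closed point going into $\F$. The residue of $f$ at this ideal then lies in $k$, because $\F$ is finite. But $f=1/T$, whose residue is transcendental over $k$. This proves the claim.

It follows that there is $e\in O'$ of trace $1$ over $O$. We may take $\theta=\sum_{i}\zeta^{-i}\sigma^{i}(e)$, which is congruent to $1$ modulo $\pi$. Then $\phi\in 1+\pi^{p}O$, so its norm lies in $1+\pi^{p}O_{0}$. After enlarging $K$ to absorb the constant, we get
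\[ h\in(1+\pi^{p}O_{0})\cdot K(T)^{*p}. \]
The polynomial $((1+\pi x)^{p}-1)/\pi^{p}$ is monic over $R$ and reduces to $x^{p}-x$. Thus the cover obtained by extracting a $p$-th root of $h$ is unramified over $O_{0}$.

Pull this cover back to $R[[T]]$. It is unramified at $\mathfrak m R[[T]]$. It is also unramified at every other prime of height one, because $h$ is a unit. By purity of the branch locus it is \'etale over $R[[T]]$. It is therefore trivial, since $R[[T]]$ is strictly henselian.
\end{proof}

\begin{Cor}\label{cong}
In the situation of Proposition \ref{key}:
\begin{enumerate}[label=(\alph*)]
\item $\sum_{w}m_{w}f(w)\in pR$.
\item If $p=2$ and there is exactly one $w$ with $m_{w}$ odd and $f(w)\neq 0$, then $v(f(w))\geq 2$.
\end{enumerate}
\end{Cor}
\begin{proof}
For (a), take the coefficient of $T$. In (b), the series $(1-f(w)T)^{1/2}$ is integral, while $\binom{1/2}{j}$ has valuation $1-2j$ whenever $j$ is a power of $2$.
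\end{proof}

\subsection{Complete intersections}\label{ci}

Let $p=3$ or $5$, and let $G=\mu_{p}$ act on projective space as follows.
\begin{itemize}
\item For $p=5$, it acts on $\pit^{4}$ with weights $(0,0,1,2,4)$ on the coordinates $(x_{0},x_{1},y_{1},y_{2},y_{3})$. Let $Y$ be an invariant quintic, and put $n=5$.
\item For $p=3$, it acts on $\pit^{5}$ with weights $(0,0,0,1,1,2)$ on the coordinates $(x_{0},x_{1},x_{2},y_{1},y_{2},y_{3})$. Let $Y$ be an intersection of two invariant cubics, and put $n=9$.
\end{itemize}
Here the equations themselves are invariant. We call $Y$ {\em admissible} if it is a smooth threefold whose fixed locus consists of $n$ distinct points of the linear space $\{y=0\}$. The invariant forms of degree $p$ have no base points, so a general $Y$ is admissible by Bertini's theorem. Let $P^{0}\subset P$ be the space of functions with sum zero.

Put $z=x_{1}+y_{1}+y_{2}+y_{3}$ if $p=5$. Put $z=x_{1}+y_{1}$ and $z'=x_{2}+y_{2}+y_{3}$ if $p=3$. Consider the invariant forms with rational coefficients
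\[ \Phi=\prod_{i=0}^{p-1}\sigma^{i}z-x_{1}x_{0}^{p-1},\qquad \Phi'=\prod_{i=0}^{2}\sigma^{i}z'. \]
In what follows, $z'$ and $\Phi'$ are to be omitted when $p=5$.

\begin{Lem}\label{near}
Let $Y$ be admissible, with equations over $\qit$ that are $p$-adically close enough to $\Phi$ and $\Phi'$. Then $m(\Alg(W))\neq P^{0}$.
\end{Lem}
\begin{proof}
Choose $R$ containing an element $\mu$ with $\mu^{p-1}=\pi^{p-2}$. Let $\Lambda$ be the $R$-module of linear forms generated by $\xi_{0}=x_{0}/\mu$ and the $G$-conjugates of $z$ and $z'$. The weights occurring in $z$ are distinct, and likewise for $z'$. So $\Lambda$ is a $G$-stable lattice of full rank.

Apply to $z$ the product of the operators $\sigma-\zeta^{j}$, where $\zeta^{j}$ runs over the $p-2$ non-trivial eigenvalues occurring in $z$. The result is a unit multiple of $\xi_{1}=\pi^{p-2}x_{1}$. Hence $\xi_{1}\in(\sigma-1)\Lambda+\mathfrak m\Lambda$, and
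\[ \Phi=\prod\sigma^{i}z-\xi_{1}\xi_{0}^{p-1}. \]
Close enough equations lie in $\mathrm{Sym}^{p}\Lambda$ and have the same reductions as $\Phi$ and $\Phi'$. Let $\Y$ be the closure of $Y_{K}$ in $\mathrm{Proj}\,\mathrm{Sym}\,\Lambda$.

The only $p$-th root of unity in $k$ is $1$. So all of $(\sigma-1)\Lambda$ vanishes at a fixed point of the special fiber. At such a point $\xi_{1}=0$, and the equations force all conjugates of $z$ and $z'$ to vanish. Thus the special fiber has just one fixed point, and $\xi_{0}\neq 0$ there. It follows that $\F$ is finite over $R$, and that Corollary \ref{cong}(a) applies to
\[ f=\xi_{1}/\xi_{0}=\mu^{p}\,x_{1}/x_{0}. \]

On $\{y=0\}$ the forms $\Phi$ and $\Phi'$ restrict to $x_{1}^{p}-x_{1}x_{0}^{p-1}$ and $x_{2}^{3}$. So, for close enough equations, the values $c_{w}$ of $x_{1}/x_{0}$ on $F$ lie in $R$, and their residues take every value in $\fit_{p}$. Since
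\[ v(\mu^{p})=\frac{p(p-2)}{(p-1)^{2}}<1, \]
every algebraic class satisfies $\sum m_{w}c_{w}\in\mathfrak m$. The residues of the $c_{w}$ are not all equal, so this condition does not hold on all of $P^{0}$.
\end{proof}

\subsection{Kummer varieties}

Now let $Y=A$ be an Abelian threefold and $G=\{\pm1\}$, so that $F=A[2]$. The Kummer variety is a resolution of $W$. We view $H^{1}(A,\fit_{2})$ as the space of linear forms on $A[2]$.

\begin{Lem}\label{poly}
The map $H_{2}(W)=H^{4}_{G}(A)\to H^{4}(A)$ is surjective, and its kernel has order $2^{42}$. For $\alpha\in H_{2}(W)$, the function $m(\alpha)$ is a polynomial of degree at most $4$, whose quartic part is the image of $\alpha$ in $H^{4}(A,\fit_{2})$. Every polynomial of degree at most $3$ equals $m(\alpha)$ for a torsion class $\alpha$.
\end{Lem}
\begin{proof}
The groups $H^{a}(G,H^{b}(A))$ vanish for $a+b$ odd, so the spectral sequence for $H^{*}_{G}(A)$ degenerates. This gives the first assertion, as $20+15+6+1=42$.

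Write $H^{*}(G,\fit_{2})=\fit_{2}[s]$. A linear form $x$ lifts to a class in $H^{1}_{G}(A,\fit_{2})$ whose restriction to the fixed point $w$ is $x(w)s$. By Leray--Hirsch, the square-free monomials in the lifts of a basis form an $\fit_{2}[s]$-basis of $H^{*}_{G}(A,\fit_{2})$. The second assertion now follows from \ref{dual}. If $g$ has degree at most $3$, some class in $H^{3}_{G}(A,\fit_{2})$ restricts to $g(w)s^{3}$ at every $w$. Its integral Bockstein has multiplicity function $g$.
\end{proof}

\noindent For the rest of this section, suppose that $p=2$ and that $A$ is defined over $K$, with semistable reduction and $K$-rational $2$-torsion. Let $\A$ be its N\'eron model.

\begin{Lem}\label{neron}
The group scheme $\A[2]$ is finite and flat, and $\A$ satisfies Assumption \ref{ass}.
\end{Lem}
\begin{proof}
The scheme $\A[2]$ is quasi-finite, flat and separated, and each of its generic points extends to a section. So it is finite.

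Let $O'$ be as in Assumption \ref{ass}, and let $x$ be a point of $A$ over its fraction field with $\sigma x=-x$. Let $r$ be the toric rank of the reduction. We use two facts about semistable reduction \cite[Exp.~IX, \S\S 3, 11]{SGA}. The N\'eron model over $O'$ has identity component $\A^{0}_{O'}$. Its component group $\Psi$ is functorially a quotient of the cocharacter lattice $\zit^{r}$ of the toric part.

It follows that $\sigma$ acts trivially on $\Psi$. So the class of $x$ lies in $\Psi[2]$, a group of order at most $2^{r}$. Exactly $2^{6-r}$ points of $A[2]$ lie in $\A^{0}(R)$, so $A[2]$ maps onto $\Psi[2]$. Hence $x\in A[2]+\A^{0}(O')\subset\A(O')$.
\end{proof}

\noindent Any function $g$ on $\A[2]$ lifts to a $G$-stable affine neighborhood. Proposition \ref{key} therefore applies to an invariant function $f=g\cdot\sigma^{*}g$ with $f(w)=g(w)^{2}$.

For a subgroup $H\subset A[2]$, let $\mathcal H\subset\A[2]$ be its closure and $J$ the augmentation ideal of $\mathcal H$. Following Fargues \cite{Far}, let $\deg H$ be the valuation of the Fitting ideal of the $R$-module $J/J^{2}$.

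\begin{Cor}\label{kum}
\begin{enumerate}[label=(\alph*)]
\item Let $H_{0}\subset A[2]$ be the kernel of reduction. Then $\sum_{w\in H_{0}}m_{w}(\alpha)=0$ for all $\alpha\in\Alg(W)$.
\item If the indicator function of a subgroup $H$ lies in $m(\Alg(W))$, then $\deg H\geq 1$.
\end{enumerate}
\end{Cor}
\begin{proof}
For (a), let $g$ be the idempotent of the identity component of $\A[2]$, and apply Corollary \ref{cong}(a).

For (b), recall that $\mathcal H$ is a local complete intersection over $R$. By a result of Tate \cite[Appendix]{MR}, the image of $\mathrm{Ann}(J)$ in $R$ is then the Fitting ideal of $J/J^{2}$. So there is a function $g$ vanishing on $H\setminus\{0\}$ with $v(g(0))=\deg H$. Corollary \ref{cong}(b) gives $2\deg H\geq 2$.
\end{proof}

\noindent To find subgroups of small degree we use Breuil--Kisin modules, which for $p=2$ are due to Kim, Lau and Liu \cite{Kim, Lau, Liu}. Let $e$ be the absolute ramification index of $R$, let $\mathfrak S=k[[u]]$, and let $\varphi$ be the squaring map of $\mathfrak S$. There is an exact anti-equivalence $\mathcal H\mapsto\M$ from finite flat commutative $R$-group schemes killed by $2$ to finite free $\mathfrak S$-modules with a semilinear map $\varphi$ such that $\M':=\mathfrak S\varphi(\M)$ contains $u^{e}\M$. It has the following properties.
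\begin{itemize}
\item $\mathcal H(\overline K)=\Hom_{\mathfrak S,\varphi}(\M,k((u))^{sep})$, compatibly with an embedding of the Galois group of $k((u))$ in that of $K$.
\item Up to a Frobenius twist, $(\M/u\M,\varphi)$ is the Dieudonn\'e module of $\mathcal H_{k}$ with its Frobenius.
\item The length of $\M/\M'$ is $e$ times the degree of $\mathcal H$.
\end{itemize}

\begin{Lem}\label{small}
If every subgroup of $A[2]$ of order $8$ has degree at least $1$, then $A$ has good superspecial reduction.
\end{Lem}
\begin{proof}
Let $\M$ be the module of $\A[2]$. The cotangent module of $\A[2]$ is $(R/2)^{3}$. So $\M/\M'$ has length $3e$ and three generators, and must be $(\mathfrak S/u^{e})^{3}$. The same then holds for $\M'/u^{e}\M$.

The points of $A[2]$ are rational, so they give maps $\M\to k((u))$. The image of such a map is bounded and stable under squaring, so it lies in $\mathfrak S$. Evaluation thus embeds $\M$ as a lattice in $\Lambda=\Hom(A[2],\mathfrak S)\cong\mathfrak S^{6}$, where $\varphi$ squares the coordinates. Let its elementary divisors be $u^{ea_{i}}$, with $a_{1}\leq\dots\leq a_{6}$. Those of $\M'$ are $u^{2ea_{i}}$, and hence $\sum a_{i}=3$.

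In the same way, the module of the closure of a subgroup $H$ is the image of $\M$ in $\Hom(H,\mathfrak S)$, and this image has colength $e\deg H$. Some $3\times3$ minor of a matrix for $\M\subset\mathfrak S^{6}$ has order $e(a_{1}+a_{2}+a_{3})$. So some subgroup of order $8$ has degree at most $a_{1}+a_{2}+a_{3}$. By hypothesis, this sum is at least $1$.

If $\M_{1}\subset\M_{2}\subset\Lambda$ are lattices and $\M_{2}/\M_{1}$ has three generators, the $i$-th elementary divisor of $\M_{1}$ divides the $(i+3)$-th of $\M_{2}$. Applied to $u^{e}\M\subset\M'\subset\M$, this gives
\[ 2a_{i}\leq a_{i+3},\qquad a_{i}+1\leq 2a_{i+3}\qquad(i=1,2,3). \]
The first inequalities give $3(a_{1}+a_{2}+a_{3})\leq\sum a_{i}=3$, so they are all equalities. The second ones then give $a_{i}\geq 1/3$. Therefore $a_{1}=a_{2}=a_{3}=1/3$ and $a_{4}=a_{5}=a_{6}=2/3$.

With $\varpi=u^{e/3}$, we have $\varpi^{2}\Lambda\subset\M\subset\varpi\Lambda$. Hence $\varphi^{2}(\M)\subset\varpi^{4}\Lambda\subset u\M$, and $\A_{k}[2]$ is killed by the square of Frobenius. In particular it is connected, so the toric rank is zero by the proof of Lemma \ref{neron}. On its Dieudonn\'e module, the image of Frobenius equals the kernel of Frobenius, which is the image of Verschiebung. Thus $\A_{k}$ has $a$-number $3$, and it is superspecial by Oort's theorem \cite{Oo}.
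\end{proof}

\section{Application to the integral Hodge conjecture}

The next two corollaries prove Theorem \ref{main}(a). Both use Hilbert's irreducibility theorem in the following form \cite{Ek}: the rational points of an affine space at which a given Galois cover keeps its full group are $p$-adically dense. Note also that if $Y$ and the action of $\mu_{p}$ are defined over $\qit$, then conjugating a curve permutes its multiplicities, up to a common unit. So $m(\Alg(W))$ is stable under the Galois action on $F$.

\begin{Cor}
The groups $(\zit/3)^{7}$ and $(\zit/5)^{3}$ are defects of simply-connected threefolds of Kodaira dimension zero defined over $\qit$.
\end{Cor}
\begin{proof}
We use the notation of \S\ref{ci}. The restrictions to $\{y=0\}$ of invariant forms of degree $p$ are arbitrary. The roots of the generic binary quintic have Galois group $S_{5}$. By the uniform position theorem, the intersection points of two generic plane cubics have Galois group $S_{9}$. We can therefore choose $Y$ as in Lemma \ref{near} so that the Galois group of $\qit$ acts on $F$ through all of $S_{n}$. Let $X$ be a resolution of $W=Y/\mu_{p}$ over $\qit$.

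The singularities of $W$ have type $\frac15(1,2,4)$ or $\frac13(1,1,2)$, so they are terminal. As $K_{W}$ is torsion, $X$ has Kodaira dimension zero. Since $Y$ is simply connected and $G$ has a fixed point, $W$ is simply connected. So is $X$, by Lemma \ref{res}. The group $G$ acts non-trivially on $H^{0}(K_{Y})$, so $h^{i,0}(X)=0$ for $i>0$.

We have $M(Y)=0$ by Theorem \ref{Tot}, because $h^{2,0}(Y)=0$. Lemma \ref{count}(a) then gives
\[ Z^{4}(X)=M(W)=P^{0}/m(\Alg(W)). \]
Suppose that $m(\Alg(W))$ contained a non-constant function. Subtracting its image under a suitable transposition would give a non-zero function supported on two points. The $S_{n}$-orbit of that function spans $P^{0}$, contradicting Lemma \ref{near}. Since $m(t^{2})\neq0$, the space $m(\Alg(W))$ is exactly the line of constant functions. Hence $Z^{4}(X)\cong(\zit/p)^{n-2}$.
\end{proof}

\begin{Cor}
There is a Kummer threefold over $\qit$ with defect $(\zit/2)^{15}$.
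\end{Cor}
\begin{proof}
Kummer threefolds have Kodaira dimension zero and are simply connected \cite{Sp}. Over $\fit_{2}$, the plane quartic
\[ x^{4}+y^{4}+z^{4}+x^{2}y^{2}+y^{2}z^{2}+z^{2}x^{2}+xyz(x+y+z)=0 \]
is smooth. It is ordinary, since its Hasse--Witt matrix is the identity. The family of smooth plane quartics has monodromy $Sp_{6}(\fit_{2})$ on $2$-torsion \cite{Ha}. So there is a quartic over $\qit$ whose Jacobian $A$ has good ordinary reduction at $2$ and Galois group $Sp_{6}(\fit_{2})$ on $A[2]$.

The kernel of reduction is a Lagrangian subspace of $A[2]$, and $Sp_{6}(\fit_{2})$ is transitive on Lagrangians. By Corollary \ref{kum}(a), the multiplicities of an algebraic class sum to zero on every Lagrangian.

Choose a basis $x_{i},y_{i}$ of $H^{1}(A)$ in which the polarization is $\theta=\sum x_{i}y_{i}$. Each symmetric $3\times 3$ matrix $s$ over $\fit_{2}$ defines a Lagrangian $\{y=sx\}$. For $\alpha\in\Hdg(W)$, let $\lambda_{\alpha}(s)$ be the sum of $m(\alpha)$ over it. Then $\alpha\mapsto\lambda_{\alpha}$ is a homomorphism from $Z(W)$ to the space of functions of $s$.

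The sum of a function on $\fit_{2}^{3}$ is the coefficient of $x_{1}x_{2}x_{3}$ in its square-free form. So the cubic monomials, which come from torsion classes by Lemma \ref{poly}, give all the minors of $s$. As functions, with $\{i,j,l\}=\{1,2,3\}$, these are
\[ 1,\quad s_{ii},\quad s_{ij},\quad s_{ii}s_{jj}+s_{ij},\quad s_{ii}s_{jl}+s_{ij}s_{il},\quad s_{11}s_{22}s_{33}+\textstyle\sum_{i}s_{ii}s_{jl}. \]
They are $14$ linearly independent functions.

The Hodge class $\theta^{2}/2=\sum_{i<j}x_{i}y_{i}x_{j}y_{j}$ lifts to $\Hdg(W)$. After adding a torsion class, the lift has exactly this polynomial as its multiplicity function. Put $\epsilon=s_{12}s_{13}+s_{12}s_{23}+s_{13}s_{23}$. The monomial $x_{i}y_{i}x_{j}y_{j}$ has sum $s_{ii}s_{jl}+s_{jj}s_{il}+\epsilon$. Adding the three terms gives $\lambda_{\alpha}=\epsilon$.

The function $\epsilon$ is not a combination of minors. Indeed, the coefficient of $s_{11}s_{22}s_{33}$ excludes the determinant, and the coefficients of the $s_{ii}s_{jl}$ then exclude the only minors that involve the $s_{ij}s_{il}$. Thus $Z(W)$ surjects onto $(\zit/2)^{15}$. By Lemma \ref{ab} below, this is an isomorphism.
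\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $Z(W)=0$, where $W=A/\pm1$. Choose a polarization of $A$ and a finitely generated field of definition $K_{0}\subset\cit$. Take any discrete valuation of $K_{0}$ with residue characteristic $2$. It extends to a field $K$ as in Section 2, embedded in $\cit$ over $K_{0}$, over which $A$ is semistable with rational $2$-torsion.

The indicator function of a subgroup of order $8$ is a cubic polynomial. By Lemma \ref{poly} it comes from a torsion class, which is algebraic because $Z(W)=0$. Corollary \ref{kum}(b) and Lemma \ref{small} now show that $A$ has potentially good superspecial reduction at every such valuation.

Embed the coarse moduli scheme of polarized Abelian threefolds of the given degree in $\pit^{N}_{\zit_{(2)}}$. Suppose that $A$ is not defined over $\overline\qit$. Then the closure of its moduli point has a special fiber of positive dimension. Choose a discrete valuation of $K_{0}$ centered at a generic point of this fiber. A polarized superspecial variety is defined over $\overline{\fit}_{2}$, so the center must be a closed point. This contradiction proves the first two assertions.

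Finally, let $A$ be the cube of the Fermat cubic, so that $A[2]=\fit_{4}^{3}$. The Hodge classes in $H^{4}(A)$ form a lattice of rank $9$, and they are algebraic. By Lemma \ref{poly} and the transfer, $\Hdg(W)/\Alg(A)$ has order at most $2^{42+9}$. So it suffices to show that $\dim m(\Alg(W))\geq 51$.

Translates of elliptic subgroups by $2$-torsion points show that $m(\Alg(W))$ contains the indicator function of every affine $\fit_{4}$-line. Consider the space of functions $\fit_{4}^{3}\to\fit_{4}$ with sum zero on every line. Such a function has degree at most $2$ in each coordinate $z_{i}$. The $27$ monomials of this kind are distinct characters of $(\fit_{4}^{*})^{3}$, so the space is spanned by monomials. A monomial with exponent $1$ in $z_{i}$ and $2$ in $z_{j}$ has non-zero sum on the line $z_{i}=z_{j}$, $z_{l}=1$. The monomial $z_{1}z_{2}z_{3}$ and its square have non-zero sum on the diagonal. Only $13$ monomials remain, so $\dim m(\Alg(W))\geq64-13=51$.
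\end{proof}

\section{The upper bound}

Let $X$ be as in Theorem \ref{main}(b), and let $W$ be a minimal model. By Lemma \ref{res}, $W$ is simply connected and $Z^{4}(X)=Z(W)$. By abundance, $K_{W}$ is torsion, say of order $I$. By Theorem \ref{Tot}, we may assume that $I>1$.

Let $Y\to W$ be the canonical cover, with group $G=\zit/I$. Then $Y$ is terminal, $K_{Y}\sim 0$, and $G$ acts faithfully on $H^{0}(K_{Y})$. We are in the situation of Notation \ref{quot}, and $r_{w}=|G_{w}|$ is the local index of $K_{W}$ at $w$. The group $Z(W)$ is killed by $I$. By (\ref{seq}) the groups $G_{w}$ generate $G$, so every Sylow subgroup of $G$ has a fixed point.

We use the Riemann--Roch formula of Kawamata and Reid (\cite{Ka}, \cite[\S\S 6, 10]{R}). It expresses $24\chi(\mathcal O_{W})$ as a sum of terms $r-1/r$ over the baskets of the points $w$. The indices $r$ in the basket of $w$ divide $r_{w}$, and one of them equals $r_{w}$. The basket has a single member exactly when $Y$ is smooth above $w$. In particular,
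\begin{equation}\label{RR}
\sum_{w\in F/G}\Bigl(r_{w}-\frac1{r_{w}}\Bigr)\leq 24\,\chi(\mathcal O_{W}),
\end{equation}
with equality if and only if $Y$ is smooth along $F$. The same statements hold for the quotient of $Y$ by any subgroup of $G$.

We distinguish cases according to $q=h^{1}(\mathcal O_{Y})=h^{2}(\mathcal O_{Y})$. If $q>0$, then $Y$ is smooth \cite[Lemma 2.1]{T}, and by \cite{Be} either $Y$ is Abelian or $q=1$. So Theorem \ref{main}(b) follows from Lemmas \ref{reg}, \ref{ab} and \ref{one}.

\begin{Lem}\label{reg}
If $q=0$, then $|Z(W)|$ divides $2^{14}\cdot3^{7}\cdot5^{3}$.
\end{Lem}
\begin{proof}
The quotient of $Y$ by any non-trivial subgroup of $G$ has $\chi(\mathcal O)=1$. Let $p$ divide $I$. Riemann--Roch for the subgroup of order $p$ shows that $n_{p}=24p/(p^{2}-1)$ is an integer. So $p=2,3,5$, with $n_{p}=16,9,5$ respectively.

We have $M(Y)=0$, so $Z(W)=Q/\Alg(W)$. As $H_{1}(Y)$ is finite, Lemma \ref{count}(b) shows that $|Q|$ divides $\prod r_{w}/I$. For $r>1$ we have
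\[ r-1/r\geq v_{p}(r)(p-1/p), \]
with equality only for $r=p$. So (\ref{RR}) gives $\sum v_{p}(r_{w})\leq n_{p}$.

If this inequality is strict, then $v_{p}(|Q|)\leq n_{p}-2$. Otherwise $v_{p}(|Q|)\leq n_{p}-1$, all $r_{w}$ equal $p$, and $Y$ is smooth along $F$. The algebraic class $t^{2}$ of \ref{dual} then has order divisible by $p$ in $Q$. In both cases $v_{p}(|Z(W)|)\leq n_{p}-2$.
\end{proof}

\begin{Lem}\label{ab}
If $Y$ is Abelian, then $|Z(W)|$ divides $2^{15}\cdot3^{7}$.
\end{Lem}
\begin{proof}
By \ref{transfer} we may replace $G$ by a Sylow subgroup, of order $d$, and assume that it fixes the origin. The eigenvalues of $\sigma$ on the tangent space are primitive $d$-th roots of unity. By the terminal lemma \cite[\S5]{R}, two of them are inverse to each other. So $\sigma$ has a repeated eigenvalue on $H^{1}(Y,\cit)$, and the $d$-th cyclotomic polynomial has degree at most $3$. Thus $d\in\{2,3,4\}$.

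As a $G$-manifold, $Y$ is the cube of a real $2$-torus $C$. Put $\Lambda=H^{1}(C)$. Let $\Fil^{*}$ be the filtration of $H_{2}(W)=H^{4}_{G}(Y)$ given by the spectral sequence $E_{2}^{a,b}=H^{a}(G,H^{b}(Y))$. Then $\Fil^{1}$ is the torsion subgroup, and $\Fil^{1}/\Fil^{2}\subset H^{1}(G,H^{3}(Y))$.

\smallskip
{\em Step 1: $\Fil^{2}$ is algebraic.} Representations of $H_{1}(Y)\rtimes G$ with finite image have algebraic Chern classes. We first check that such classes, for $H_{1}(C)\rtimes G$, generate $H^{4}_{G}(C)$. By restriction to the points with non-trivial stabilizer, this group is $(\zit/2)^{4}$, $(\zit/3)^{3}$ or $(\zit/4)^{2}\oplus\zit/2$.

For $d$ prime, the characters give all affine functions on $C^{G}$, which is $\fit_{2}^{2}$ or $\fit_{3}$. Products of two such functions span all functions. For $d=4$ we have $H_{1}(C)\rtimes G=\langle a,b,c\mid a^{4},b^{4},c^{2},abc\rangle$. The dihedral representation sending $a$ to a rotation of order $4$, and $b,c$ to reflections, has $c_{2}=(-1,0,0)$. This class, its analogue for $b$, and $t^{2}$ generate.

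The spectral sequence for $C$ degenerates, as it is concentrated in even total degree. By the K\"unneth formula, pull-backs from the three factors therefore account for $E_{2}^{4,0}$, $E_{2}^{3,1}$ and $E_{2}^{2,2}$, apart from three summands $H^{2}(G,\Lambda\otimes\Lambda)$.

For $d$ prime, $\Lambda$ is a sum of copies of the augmentation ideal. By dimension shifting, these summands are spanned by cup products of classes in $H^{1}(G,\Lambda)$, and those classes come from characters. For $d=4$, the module $\Lambda\otimes\Lambda$ is induced from $\{\pm1\}$, so we conclude by transfer from the case $d=2$.

\smallskip
{\em Step 2: for every invariant Hodge class $\gamma\in H^{4}(Y)$, the class $2\gamma$ comes from $\Alg(W)$.} As in \cite{Gr}, we use the Fourier transform. It identifies $\gamma$ with an invariant divisor class on the dual Abelian variety. Since $1-\sigma$ is surjective on $\mathrm{Pic}^{0}$ and $G$ is cyclic, this class is represented by a $G$-linearized line bundle. Its Fourier--Mukai transform is an equivariant complex on $Y$ with $c_{1}^{2}-2c_{2}=2\,ch_{2}=\pm2\gamma$.

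\smallskip
{\em Step 3: counting.} Let $\rho$ be the rank of the group of invariant Hodge classes in $H^{4}(Y)$. Let $N$ be the image of $\Fil^{1}\cap\Alg(W)$ in $H^{1}(G,H^{3}(Y))$. By Steps 1 and 2,
\[ |Z(W)|\quad\text{divides}\quad 2^{\rho}\,\bigl|H^{1}(G,H^{3}(Y))/N\bigr|. \]
If $d=3$, then $H^{3}(Y)=\Lambda^{\oplus6}\oplus\Lambda^{\otimes3}$, and each of the seven summands has $H^{1}(G,-)=\zit/3$. Since $Z(W)$ is a $3$-group, its order divides $3^{7}$. If $d=4$, then $H^{3}(Y)\cong\zit[i]^{10}$ and $\rho\leq\dim H^{2,2}(Y)^{G}=5$. So the order divides $2^{5+10}$.

If $d=2$, then $H^{1}(G,H^{3}(Y))=H^{3}(Y,\fit_{2})$ has dimension $20$, and $\rho\leq9$ is the Picard number. It suffices to prove that $\dim N\geq\rho+5$. Multiplying classes of symmetric line bundles by classes of characters shows that
\[ N\supset NS(Y)\wedge H^{1}(Y,\fit_{2}). \]

Suppose that $\rho\geq2$. The lexicographic leading monomials of $NS(Y)/2\subset\wedge^{2}\fit_{2}^{6}$ form a graph with $6$ vertices and $\rho$ edges. Every triple of vertices containing an edge is the leading monomial of an element of $N$. By the Kruskal--Katona theorem, the number of such triples is at least $7,9,10,10,13,15,16,16$ for $\rho=2,\dots,9$. In each case this is at least $\rho+5$.

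Suppose that $\rho=1$. In a suitable basis of $H^{1}(Y)$, a generator of $NS(Y)$ is $\theta=x_{1}y_{1}+a\eta$ with $\eta=x_{2}y_{2}+bx_{3}y_{3}$. If $a$ is odd, $\theta\wedge H^{1}(Y,\fit_{2})$ has dimension $6$. If $a$ is even, it is the $4$-dimensional space $x_{1}y_{1}\wedge H^{1}(Y,\fit_{2})$. In that case take the isogeny $Y'\to Y$ of degree $a$ with $H^{1}(Y')=H^{1}(Y)+\zit\,x_{1}/a$. Then $\theta/a\in NS(Y')$, and the transfer of $(x_{1}/a)\wedge(\theta/a)$ is $x_{1}\eta$. So $x_{1}\eta\in N$, and likewise $y_{1}\eta\in N$. Again $\dim N\geq6$.
\end{proof}

\begin{Lem}\label{one}
If $q=1$, then $|Z(W)|$ divides $2^{15}\cdot3^{7}$.
\end{Lem}
\begin{proof}
The Albanese map $Y\to E$ is a fiber bundle over an elliptic curve, whose fiber $S$ is a K3 or Abelian surface. The elliptic curve $E'=\mathrm{Aut}^{0}(Y)$ permutes the fibers transitively. We have $H^{2,0}(Y)\cong H^{2,0}(S)$, and hence $M(S)_{\qit}\cong M(Y)_{\qit}$.

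Each Sylow subgroup of $G$ acts freely on the non-zero tangent vectors at a fixed point. So $G$ acts faithfully on $H^{1,0}(E)$. Thus $I\in\{2,3,4,6\}$, and $W$ fibers over $E/G=\pit^{1}$.

The quotient of $Y$ by a non-trivial subgroup has $\chi(\mathcal O)=2$ if the subgroup acts trivially on $H^{2,0}(Y)$, and $\chi(\mathcal O)=1$ otherwise. An involution acts by $-1$ on $H^{1,0}$ and $H^{3,0}$, hence trivially on $H^{2,0}$. By (\ref{RR}) it has $32$ fixed points. An element of order $3$ has $18$ fixed points if it acts trivially on $H^{2,0}$, and $9$ otherwise.

Call a curve on $W$ {\em horizontal} if it is the image of the $E'$-orbit of a point of $F$. Distinct horizontal curves are disjoint. If the orbit has stabilizer of order $2$, $3$ or $4$ in $G$, the singular points on the horizontal curve have indices $(2,2,2,2)$, $(3,3,3)$ or $(4,4,2)$ respectively. Its multiplicity at each of them generates $G_{w}$.

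\smallskip
{\em Case 1: $I=4$.} Let $W$ have $\nu_{r}$ points of index $r$. Then
\[ \nu_{4}+2\nu_{2}=32,\qquad \tfrac{15}{4}\nu_{4}+\tfrac32\nu_{2}=24\chi(\mathcal O_{W}). \]
Since $\nu_{4}>0$, we get $\chi(\mathcal O_{W})=2$, $\nu_{4}=8$ and $\nu_{2}=12$. So $G$ acts trivially on the torsion-free group $M(Y)$, which therefore embeds in $M(W)$. It follows that $Z(W)$ embeds in $Q/\Alg(W)$.

We have $h(H_{1}(Y))=h(H_{1}(E))=1/2$ and $|P|=2^{28}$. So $|Q|$ divides $2^{25}$ by Lemma \ref{count}(b). There are four horizontal curves of type $(4,4,2)$ and two of type $(2,2,2,2)$. Their multiplicities generate a group of order $2^{10}$. Hence $|Z(W)|$ divides $2^{15}$.

\smallskip
In the remaining cases we will reduce to $G$ of prime order $p$. Let $B=S/G\subset W$ be the fiber over a fixed point of $E$. The group $M(B)$ is torsion-free by Lemma \ref{res}, and it embeds in $M(W)$ because it does so rationally. Hence $Z(W)$ embeds in $H_{2}(W)/(H_{2}(B)+\Alg(W))$. Writing $m'$ for the multiplicities at the points outside $B$, we obtain
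\begin{equation}\label{fib}
\dim_{\fit_{p}}Z(W)\leq\delta-\dim_{\fit_{p}} m'(\Alg(W)),\qquad \delta=\dim_{\fit_{p}}\bigl(H_{2}(W)/H_{2}(B)\bigr)\otimes\fit_{p}.
\end{equation}

\smallskip
{\em Case 2: $I\neq4$ and $S$ is a K3 surface.} Replace $G$ by a Sylow subgroup, of order $p$. Let $B,B_{1},\dots,B_{s}$ be the fibers over the fixed points of $E$. By the holomorphic Lefschetz formula they all have the same number $\nu$ of singular points, and $(p,s,\nu)$ is $(2,3,8)$, $(3,2,6)$ or $(3,2,3)$.

The complement $W^{\circ}$ of these fibers is a K3 bundle over an affine curve, so $H_{2}^{BM}(W^{\circ})=H^{4}(W^{\circ})=\zit$. Thus $H_{2}(W)$ is cyclic modulo the homology of these fibers. The image of $H_{2}(S)$ is contained in that of $H_{2}(B)$. By Lemma \ref{count}(a), $H_{2}(B_{j})/H_{2}(S)\cong\fit_{p}^{\nu-1}$. Therefore $\delta\leq1+s(\nu-1)$, which is $22$, $11$ or $5$.

In the third situation we are done. In the second, at least four horizontal curves meet the $12$ singular points outside $B$, so (\ref{fib}) gives the bound $7$.

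In the first situation we need $\dim m'(\Alg(W))\geq7$. At least six horizontal curves meet the $24$ singular points outside $B$, so suppose that exactly six do. Then these six have all their singular points outside $B$, and the other two have all theirs on $B$. This forces $E'[2]$ to act trivially on $E$. So $E'[2]$ acts on the K3 surface above $B_{1}$, faithfully and symplectically, commuting with $\sigma$.

Choose $\tau\in E'[2]$ acting there neither trivially nor as $\sigma$. Since $SL_{2}(\cit)$ has only one involution, $\tau$ fixes none of the eight fixed points of $\sigma$. Take two of these points $w,w'$ on different horizontal curves, and a class $\xi\in H_{2}(B_{1})$ whose multiplicities have support $\{w,w'\}$. The symplectic automorphism $\tau$ acts trivially on the torsion-free group $M(B_{1})$, so $\xi-\tau\xi$ is algebraic. Its multiplicity is non-zero at exactly two of the four singular points on the horizontal curve through $w$. It is therefore independent of the six curves.

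\smallskip
{\em Case 3: $I\neq4$ and $S$ is Abelian.} We keep the full group $G$. An invariant fiber contains $0$ or $16$ fixed points of an involution, and $0$ or $9$ fixed points of an element of order $3$.

If $I$ is even, exactly two of the four fibers preserved by the involution contain fixed points. This excludes $I=6$, where three of these four fibers are permuted cyclically. So $I$ is prime. By (\ref{seq}), $P$ surjects onto $H_{1}^{G}(E)$, which is $(\zit/2)^{3}$ or $(\zit/3)^{2}$. The points of one fiber contribute a cyclic subgroup. This excludes $I=2$. It also shows that for $I=3$ exactly two fibers contain fixed points, and so $G$ acts trivially on $H^{2,0}(Y)$.

Let $B_{1},B_{2}\subset W$ be the images of these two fibers. On the third invariant fiber, $G$ acts freely and symplectically, hence by translations. Let $B$ be its image, a smooth divisor in the smooth locus of $W$. Put $W'=W\setminus B$ and $\Lambda=H_{1}(S)$. The Gysin sequence shows that $H_{2}(W)/H_{2}(W')$ is cyclic.

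For the action on the fiber above $B_{j}$ we have $H_{1}(G,\Lambda)=0$, and the stabilizers generate $H_{1}^{G}(S)=\fit_{3}^{3}$. So $H_{1}(B_{j})=0$, and $H_{2}(B_{j})/H_{2}(S)=\fit_{3}^{6}$ by Lemma \ref{count}(a). Cut the base of $W'$ into two half-planes separating the images of $B_{1}$ and $B_{2}$. This gives the Mayer--Vietoris sequence
\[ H_{2}(B_{1})\oplus H_{2}(B_{2})\to H_{2}(W')\xrightarrow{\ \partial\ }\Lambda\to0. \]
The monodromy around $B$ is trivial on $\Lambda$. So a class $\lambda\in\Lambda$ carried around $B$ sweeps out a $2$-cycle. Its image under $\partial$ is $\pm(1-\sigma_{1})\lambda$, where $\sigma_{1}$ is the monodromy around $B_{1}$. These cycles and the classes from $H_{2}(S)$ are supported in a tubular neighborhood of $B$, so they vanish in $H_{2}(W)/H_{2}(B)$. As $\Lambda/(1-\sigma_{1})\Lambda=\fit_{3}^{2}$, we get $\delta\leq1+6+6+2=15$.

It remains to find algebraic classes. Torsion line bundles on the smooth locus of $B_{j}$ give all affine functions on its nine singular points, a space of dimension $3$. The three singular points of a horizontal curve map to $E^{G}\cong\fit_{3}$ by an affine map. This map misses a value, so it is constant. Thus each $B_{j}$ also carries an algebraic multiplicity function supported on three points, and such a function is not affine. Hence $\dim m'(\Alg(W))\geq4+4$, and (\ref{fib}) gives $\dim Z(W)\leq7$.
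\end{proof}

\end{document}
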